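# A sharp tail condition for singularly perturbed boundary-focus bifurcations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider smooth planar systems which converge as $\epsilon\to0$ to a Filippov system with a boundary-focus (BF) bifurcation. Jelbart, Kristiansen and Wechselberger described the local bifurcations of such systems when the regularisation function $\phi$ has an algebraic tail. We replace that hypothesis by a lower bound on $\phi'\phi'''/(\phi'')^2$ in the tail, which also admits exponential, Gaussian and logarithmic decay. Under this bound we determine the equilibria, closed orbits and homoclinic orbits in a neighbourhood independent of $\epsilon$. There is at most one closed orbit, the Hopf cycles continue to the relaxation oscillations, and a single homoclinic arc joins the Bogdanov–Takens point to the boundary between the cases BF$_1$ and BF$_2$. In case BF$_3$ the bound is sharp for every value of the parameters: below it the Hopf bifurcation becomes subcritical and two closed orbits coexist. This happens, for example, in every BF$_3$ bifurcation smoothed with the usual cubic Sotomayor–Teixeira function.

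## 1. Introduction

A boundary-focus bifurcation takes place when a focus of a piecewise-smooth (PWS) system meets the switching line [3, 11]. If the switch is replaced by a steep transition $\phi(y/\epsilon)$, this one event splits into several smooth bifurcations. One would like to know all of them, and to know how far they depend on $\phi$.

Jelbart, Kristiansen and Wechselberger [6] studied this problem by blow-up, assuming that $1-\phi(s)$ decays like $s^{-k}$. Their main result [6, Theorem 3.6] gives a supercritical Andronov–Hopf bifurcation, a saddle-node bifurcation, a Bogdanov–Takens point and a local homoclinic curve, qualitatively independent of $\phi$ within that class. They also constructed relaxation oscillations and followed them down to $\mu=K\epsilon^{k/(k+1)}$, with $K$ large [6, Theorems 3.8 and 3.11]. The sequel [7] treats nodes and saddles, again for algebraic tails, and gives asymptotics for the homoclinic connection separating BF$_1$ from BF$_2$.

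Three questions were left open in [6]: the extension to functions such as $\tanh$ (Remark 2.2), the link between Hopf cycles and relaxation oscillations (Remark 3.12), and the global course of the homoclinic curve (Section 5.2). Exponential tails can be handled by the modified blow-up of [8], and one BF application is treated in that way in [5, Chapter 6]. We know of no general criterion on $\phi$. At two-fold singularities, the criticality of the Hopf bifurcation is known to depend on $\phi$ [1, 9].

In this work we answer the three questions and locate the point at which independence of $\phi$ ends. The deciding quantity is
$$\underline\sigma=\liminf\frac{\phi'\phi'''}{(\phi'')^2},$$
taken as $\phi\to1$. Among concave tails for which this ratio is bounded, the diagram with a supercritical Hopf bifurcation and a unique cycle holds for all BF$_3$ bifurcations if and only if $\underline\sigma\ge1$. It holds for all BF$_1$ and BF$_2$ bifurcations if and only if $\underline\sigma\ge0$.

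We do not use blow-up. Each closed orbit is rescaled by its own size, which leads to a Liénard equation. We analyse that equation with Coppel's comparison method [2]. The new ingredients are a sharp inequality for chords and a minimum principle for the Melnikov integral.

Section 2 contains the setup and Section 3 the main results. Section 4 applies them to particular regularisations, and Section 5 lists what remains open. The proofs are in the appendices.

## 2. Setup

### 2.1. The normal form and its PWS limit

We consider
$$(\dot x,\dot y)=\phi(y/\epsilon)X^++\big(1-\phi(y/\epsilon)\big)X^-,\tag{2.1}$$
where
$$X^+=(\mu+\tau x-\delta y+\theta_1,\ x+\theta_2),\qquad X^-=(\tau-\gamma,\ 1).$$
Here $\tau>0$, $\delta>\tau^2/4$ and $\gamma\ne0$. The smooth functions $\theta_i(x,y,\mu)$ vanish at the origin together with their first derivatives.

By [6, Proposition 2.7], (2.1) is a normal form for regularised BF bifurcations with an unstable focus and attracting sliding. The transformation to this form does not involve $\phi$. We fix $\tau,\delta,\theta_i$, regard $(\gamma,\mu)$ as parameters, and write
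$$\Delta=\delta-\gamma\tau .$$

Let $Y$ solve $\ddot Y-\tau\dot Y+\delta Y=1$ with $Y(0)=\dot Y(0)=0$. Let $t_*$ be its first positive zero, and put
$$\gamma_*=-1/\dot Y(t_*)>0 .$$
Multiplying the equation by $\dot Y$ and by $\delta Y-1$ gives $\int_0^{t_*}(\delta Y-1)^2dt=\delta/(2\tau\gamma_*^2)-1/\gamma_*$. Hence $\gamma_*<\delta/(2\tau)$.

In the PWS limit the sliding flow is $\dot x=\mu+\gamma x+\dots$. For small $\mu>0$, the orbit leaving the fold point returns to $y=0$ at $x=-\mu/\gamma_*+O(\mu^2)$. For $\gamma>0$ there is a sliding equilibrium at $x=-\mu/\gamma+O(\mu^2)$. Thus the cases of [11] are
$$\mathrm{BF}_3:\ \gamma<0,\qquad \mathrm{BF}_1:\ 0<\gamma<\gamma_*,\qquad \mathrm{BF}_2:\ \gamma>\gamma_* .$$
In the first two, a PWS cycle exists for small $\mu>0$.

### 2.2. Regularisation functions

**Assumption 1.** The function $\phi:\mathbb R\to[0,1]$ is $C^1$ and nondecreasing, with limits $0$ and $1$. Let $s_+=\sup\{s:\phi(s)<1\}\le\infty$. On some interval $(s_0,s_+)$, $\phi$ is smooth, $\phi''<0$, and
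$$\sigma(s)=\phi'(s)\phi'''(s)/\phi''(s)^2$$
is bounded.

We put $\underline\sigma=\liminf_{s\to s_+}\sigma(s)$. The case $s_+<\infty$ includes the Sotomayor–Teixeira functions [13].

**Lemma 2.1.**

1. Under Assumption 1, $(\phi')^2/|\phi''|\le C(1-\phi)$ on $(s_0,s_+)$.
2. If $s_+=\infty$, $\phi''<0$ eventually, and $\sigma$ has a limit in $[-\infty,\infty]$, then this limit lies in $[1,2]$.

*Proof.* Put $u=(\phi')^2/|\phi''|$. Then $(1/\phi')'=1/u$ and $u'=(\sigma-2)\phi'$. We have $\liminf u=0$. Otherwise $1/\phi'$ would grow at most linearly, which contradicts the integrability of $\phi'$ if $s_+=\infty$, and $\phi'(s_+)=0$ if $s_+<\infty$. Integrating $u'$ gives (1) and the upper bound in (2). The lower bound holds because the positive function $\phi'/|\phi''|$ has derivative $\sigma-1$. ∎

For $P>0$ and small $\epsilon$, define $s_P\in(s_0,s_+)$ by $\phi'(s_P)=P\epsilon$. Set
$$a=\epsilon\,\frac{\phi'(s_\tau)}{|\phi''(s_\tau)|},\qquad b=\epsilon|s_\tau|+1-\phi(s_\tau),\qquad m(P)=\delta\epsilon s_P+\gamma\big(1-\phi(s_P)\big).$$
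Lemma 2.1 gives $a\le Cb$. Also $b\to0$ as $\epsilon\to0$, since $\phi'$ is integrable and eventually decreasing.

## 3. Main results

For $\gamma<\delta/\tau$, define the threshold
$$\sigma_c(\gamma)=\frac{-\gamma\tau}{\delta-\gamma\tau}.$$
It takes every value in $(0,1)$ as $\gamma$ ranges over $(-\infty,0)$.

Let $J$ be a compact interval with $0\notin J$, and let $U$ be the disc of radius $r$ about the origin. In Theorems 3.1 and 3.2 the constants $r,\mu_0,\epsilon_0$ are chosen sufficiently small, in this order. The assertions concern orbits in $U$, for all $\epsilon\in(0,\epsilon_0)$ and all $(\gamma,\mu)\in\Omega:=J\times[-\mu_0,\mu_0]$.

### 3.1. Case BF$_3$

**Theorem 3.1.** *Let Assumption 1 hold, let $J\subset(-\infty,0)$, and suppose that $\underline\sigma>\sigma_c(\gamma)$ on $J$.*

1. *There is exactly one equilibrium. It is attracting for $\mu\le\mu_{ah}$ and repelling for $\mu>\mu_{ah}$, with a nondegenerate supercritical Hopf bifurcation at*
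$$\mu_{ah}(\gamma)=m(\tau)+o(a)+O(b^2).\tag{3.1}$$
2. *There is no closed orbit for $\mu\le\mu_{ah}$, and exactly one for $\mu>\mu_{ah}$. It is hyperbolic and attracting.*
3. *For fixed $\mu>0$, this orbit converges to the PWS cycle in Hausdorff distance as $\epsilon\to0$.*

In particular, the Hopf cycles and the relaxation oscillations form one branch without folds.

### 3.2. Cases BF$_1$ and BF$_2$

**Theorem 3.2.** *Let Assumption 1 hold with $\underline\sigma\ge0$. Let $J=[\gamma_1,\gamma_2]$ and $\kappa>0$ satisfy $0<\gamma_1<\gamma_*-\kappa$ and $\gamma_*+\kappa<\delta/\tau<\gamma_2$.*

1. *A saddle-node bifurcation occurs at*
$$\mu_{sn}(\gamma)=m(\delta/\gamma)+o(a)+O(b^2).\tag{3.2}$$
*There are no equilibria for $\mu<\mu_{sn}$. For $\mu>\mu_{sn}$ there are exactly two, a saddle and a focus or node.*
2. *There is exactly one Bogdanov–Takens point. It is nondegenerate and lies at $\gamma_{bt}=\delta/\tau+o(1)$. For $\gamma<\gamma_{bt}$ there is exactly one Hopf bifurcation, which is supercritical and given by (3.1). For $\gamma\ge\gamma_{bt}$ there is none.*
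3. *The parameters with a homoclinic orbit form, together with the Bogdanov–Takens point, a single $C^1$ arc $\mathcal H$ from that point to the edge $\mu=\mu_0$. Its part in $\gamma\ge\gamma_*+\kappa$ is the graph of a function $\mu_{hom}$ on $[\gamma_*+\kappa,\gamma_{bt}]$, with $0<\mu_{hom}-\mu_{ah}\le Ca$ for $\gamma<\gamma_{bt}$. The rest of $\mathcal H$ lies in the strip $|\gamma-\gamma_*|<\kappa$.*
4. *The Hopf curve and $\mathcal H$ cut $\Omega$ into two regions. In the region containing $(\gamma_1,\mu_0)$ there is exactly one closed orbit, and it is hyperbolic and attracting. For all other parameters there is none.*
5. *For fixed $\gamma\le\gamma_*-\kappa$ and $\mu>0$, this orbit converges to the PWS cycle as $\epsilon\to0$.*

### 3.3. Sharpness

**Theorem 3.3.** *Let Assumption 1 hold, let $0\ne\gamma<\delta/\tau$, and suppose that $\underline\sigma<\sigma_c(\gamma)$. Then the Hopf bifurcation is nondegenerate and subcritical along a sequence $\epsilon_n\to0$. If $\gamma<0$, then for every small $r$ there are $\mu_n\to0$ such that, for large $n$, $U$ contains at least two closed orbits at $(\epsilon_n,\mu_n)$. If $\sigma$ has a limit, these statements hold for all small $\epsilon$.*

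Letting $\gamma\to-\infty$ and $\gamma\to0^+$ gives the following.

**Corollary 3.4.** *Under Assumption 1, the conclusions of Theorem 3.1 hold for every $J\subset(-\infty,0)$ if and only if $\underline\sigma\ge1$. Those of Theorem 3.2 hold for every permitted $J$ if and only if $\underline\sigma\ge0$.*

## 4. Application to particular regularisations

By Lemma 2.1(2), both diagrams hold for every strictly increasing, eventually concave smooth $\phi$ for which $\sigma$ has a limit. Some examples are listed below. In the last two rows $s_+=1$.

| Tail | $\lim\sigma$ |
|---|---|
| $1-\phi=1/\log s$ | $2$ |
| $1-\phi=s^{-k}\phi_+(1/s)$, as in [6] | $(k+2)/(k+1)$ |
| logistic, $\tanh$, Gaussian | $1$ |
| $1-\phi=e^{-1/(1-s)}$ | $1$ |
| $1-\phi=(1-s)^nh(s)$, $h$ smooth, $h(1)>0$, $n\ge2$ | $(n-2)/(n-1)$ |

For algebraic tails, (3.1) and (3.2) reproduce the formulas of [6]. For $\phi=1/(1+e^{-s})$ they become
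$$\mu_{ah}=\epsilon\Big(\delta\log\frac1{\tau\epsilon}+\gamma\tau+o(1)\Big),\qquad \mu_{sn}=\delta\epsilon\Big(\log\frac{\gamma}{\delta\epsilon}+1+o(1)\Big).$$

For the last row, Theorem 3.2 always applies. In case BF$_3$, Theorem 3.1 applies if $(n-2)\delta+\gamma\tau>0$, and two closed orbits occur if $(n-2)\delta+\gamma\tau<0$. The cubic Sotomayor–Teixeira function has $n=2$, so it makes every BF$_3$ bifurcation subcritical.

Strict monotonicity does not prevent this. If $\phi'$ is proportional to $e^{-s+\frac12\sin s}$ for large $s$, then $\underline\sigma\le\frac12$, and Theorem 3.3 applies whenever $\gamma\tau<-\delta$.

## 5. Discussion and conclusion

The qualitative independence of $\phi$ found in [6] extends far beyond algebraic tails, and in case BF$_3$ it ends at an explicit threshold.

Several points are not settled here. We do not treat unbounded $\sigma$, the borderline $\underline\sigma=\sigma_c(\gamma)$, or the degenerate case $\gamma=0$. Below the threshold we give no upper bound on the number of cycles. For an individual $\gamma\in(0,\delta/\tau)$, the range $\sigma_c(\gamma)\le\underline\sigma<0$ is open. We also give no rate of convergence to the PWS cycle; for algebraic tails one is found in [6].

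## Appendix A. Reduction and local bifurcations

This appendix uses only Assumption 1. Constants are uniform in $\gamma\in J$.

### A.1. A second-order equation

Put
$$W(y)=\frac{1-\phi(y/\epsilon)}{\phi(y/\epsilon)},\qquad p=-W'\ge0 .$$
At an equilibrium in $U$, and at the lowest point of a closed or homoclinic orbit in $U$, the equation $\dot y=0$ gives $W=O(r)$. As $W$ is nonincreasing, all these objects lie over the interval $I=\{y\le Cr,\ W(y)\le Cr\}$. From now on $o(1)$ tends to zero as $(x,y,W,\mu,\epsilon)\to0$, and $o(1+p)$ means $o(1)(1+p)$.

Let $u=(\phi')^2/(\phi|\phi''|)$, which is $O(W)$ by Lemma 2.1. Wherever $p>0$ in $I$, we have $p'<0$ and
$$\frac{pp''}{(p')^2}=\frac{\sigma+6u+6u^2}{(1+2u)^2}=\sigma(y/\epsilon)+O(W).\tag{A.1}$$
The left side equals $d\log|p'|/d\log p$. At $y_*=\epsilon s_\tau$, both $p$ and $a|p'|$ equal $\tau+o(1)$. So, as long as $p$ stays in a compact subset of $(0,\infty)$,
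$$|p'|\asymp1/a,\qquad y-y_*=O(a),\qquad W-W(y_*)=O(a).\tag{A.2}$$

Divide (2.1) by $\phi$ and replace $x$ by $v=x+\theta_2+W$. Then $\dot y=v$ and $\dot v=N:=\mathcal N(y,W,v)-pv$, where
$$\mathcal N=(1+\partial_x\theta_2)\big(\mu+\tau x-\delta y+\theta_1+(\tau-\gamma)W\big)+v\,\partial_y\theta_2 .$$
The function $\mathcal N$ is smooth and independent of $\epsilon$. Its linear part is $\mu+\tau v-\delta y-\gamma W$. Expanding in $v$ gives
$$\dot y=v,\qquad \dot v=N=-g(y)-f(y)v+R(y,v)v^2,\tag{A.3}$$
with $R$ and $R_v$ bounded, and
$$\begin{gathered}g=\delta y+\gamma W-\mu+O(y^2+W^2+\mu^2),\qquad g'=\delta-\gamma p+o(1+p),\\ f=p-\tau+o(1),\qquad \partial_\mu N=1+o(1),\qquad \partial_\gamma N=-W(1+o(1)).\end{gathered}\tag{A.4}$$
In the range of (A.2) we also have
$$f'=p'(1+o(1)),\qquad f''=p''+o\big((p')^2\big),\qquad g''=-\gamma p'(1+o(1)).\tag{A.5}$$

### A.2. Equilibria

Equilibria are the zeros of $g$. Since $\min\{|y|,W\}\to0$ uniformly on $I$ as $\epsilon\to0$, they tend to the origin as $(\mu,\epsilon)\to0$. Moreover, $g$ is positive at the right end of $I$ and has the sign of $\gamma$ at the left end.

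If $\gamma<0$, then $g'>0$ and there is one equilibrium. If $\gamma>0$, then $g'$ vanishes only where $p=\delta/\gamma+o(1)$, and there $g''>0$. So $g$ decreases to a nondegenerate minimum and then increases. As $\partial_\mu g=-1+o(1)$, this gives the saddle-node bifurcation and the count in Theorem 3.2(1). We denote by $y_e$ the zero with $g'>0$, and call it the antisaddle.

The function $f$ has a unique zero $y_0$, and its derivatives with respect to the parameters are $O(a)$. Hence there is a unique $\mu_{ah}(\gamma)$ with $g(y_0)=0$, and
$$g(y_0)=-(1+o(1))(\mu-\mu_{ah}).\tag{A.6}$$
A point with $p=P+o(1)$ lies within $o(a)$ of $\epsilon s_P$. So (A.4) yields (3.1) and (3.2).

Along $\mu=\mu_{ah}(\gamma)$, the determinant $g'(y_0)$ is a smooth function of $(y_0,W(y_0),\mu,\gamma)$, equal to $\Delta$ when the first three arguments vanish. These arguments and their $\gamma$-derivatives are $o(1)$. Hence the determinant is $\Delta+o(1)$, with $\gamma$-derivative $-\tau+o(1)$. It has a unique simple zero $\gamma_{bt}=\delta/\tau+o(1)$. There $f'\ne0$, $g''\neq0$, and the map $(y,\mu,\gamma)\mapsto(g,f,g')$ is regular. These are the Bogdanov–Takens nondegeneracy conditions.

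For $\gamma<\gamma_{bt}$, the trace at the antisaddle changes transversally from negative to positive at $\mu_{ah}$, and vanishes nowhere else. By [4, Section 3.4], the first Lyapunov coefficient has the sign of
$$-(f''g'-f'g'')-2g'f'R+6(g')^2R_v=-\frac{(p')^2}{\tau}\big(\sigma(y_0/\epsilon)\Delta+\gamma\tau+o(1)\big).\tag{A.7}$$
This proves Theorem 3.1(1) and Theorem 3.2(1)–(2).

### A.3. Cycles and loops

A *cycle* is a closed orbit, a *loop* is a homoclinic orbit of the saddle together with the saddle, and a *circuit* is either of these.

There is no homoclinic orbit at $\mu=\mu_{sn}$. Indeed, there $g\ge0$, and for $C>\sup|R|$ we could integrate
$$\frac d{dt}(e^{-Cy}v)=e^{-Cy}\big(-g-fv+(R-C)v^2\big)$$
along the orbit to obtain $0<0$.

A circuit crosses a transversal at most once, and $y$ can have a local minimum only where $g<0$. Therefore a circuit consists of two graphs $v_+>0>v_-$ over an interval $(y_1,y_2)$. It encloses the antisaddle, and $g<0$ on $(y_1,y_e)$ while $g>0$ on $(y_e,y_2]$. We put $\ell=y_2-y_1$ and $\tilde f=f-Rv$. Multiplying (A.3) by $v$ gives
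$$\oint\tilde fv^2\,dt=0.\tag{A.8}$$

A cycle has multiplier $e^{-\Lambda}$, where $\Lambda=-\oint N_v\,dt$. Near a loop, let $S(\gamma,\mu)$ be the value of $y$ at which the unstable separatrix meets $v=0$, minus the corresponding value for the stable separatrix. Melnikov's formula for a parameter derivative $\partial$ is
$$\partial S=\frac1{g(y_2)}\int_{-\infty}^{\infty}Ev\,\partial N\,dt,\qquad E(t)=\exp\Big(-\int_0^tN_v\,dt\Big),\tag{A.9}$$
where $y(0)=y_2$.

We use three standard results, always at fixed $\epsilon$.

* **(S1)** A Hausdorff limit of closed orbits is an equilibrium, a closed orbit, or a union of equilibria and connecting orbits [12, Chapter 2].
* **(S2)** A loop whose saddle has negative trace attracts from inside. For nearby parameters there is a cycle close to it if and only if $S<0$ [10, Chapter 6].
* **(S3)** Near a nondegenerate Bogdanov–Takens point, the small loops occur on one arc tangent to the Hopf curve. Small cycles occur only in the horn between these two curves [10, Chapter 8].

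Closed orbits cannot approach a sink or a source, and those approaching a weak focus are small. So by (S1) and (A.8), a limit of cycles of (A.3) is a circuit, a Hopf point or the Bogdanov–Takens point.

## Appendix B. The limiting Liénard equation

Fix $\sigma_0\in[0,1]$ and put $\nu=1-\sigma_0$. Call a continuous function $p:(0,\infty)\to[0,\infty)$ *admissible* if:

* it is nonincreasing and integrable near $0$;
* on $\{p>0\}$ it is $C^1$ with $p'<0$, and $\varrho=p/|p'|$ is Lipschitz with $\varrho'\ge-\nu$.

Such a function is convex, because $1+\varrho'=pp''/(p')^2$. In this appendix $p$ is admissible, $\Delta>0$, and
$$f=p-\tau,\qquad g'=\delta-\gamma p=\Delta-\gamma f,\qquad vv'=-g-fv.\tag{B.1}$$

### B.1. A chord inequality

Suppose that $f(y_0)=0$, and put $z(y)=\int_y^{y_0}f\ge0$. Each value $z\in(0,z(0))$ is taken at two points $y_L<y_0<y_R$. Let $\alpha=f(y_L)$ and $\beta=-f(y_R)$. For a function $u(y)$, write
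$$\bar u(z)=\frac{\alpha u(y_R)+\beta u(y_L)}{\alpha+\beta}.$$

**Lemma B.1.** *Almost everywhere, $d\bar y/dz\ge\sigma_0/\tau$.*

*Proof.* Dividing $p$ by $\tau$, we may assume $\tau=1$. Put $L=y_R-y_L$, so that $\int_{y_L}^{y_R}p=L$. Define
$$Q_L=\frac{L|p'(y_L)|}{\alpha+\beta},\qquad Q_R=\frac{L|p'(y_R)|}{\alpha+\beta},\qquad \Xi=\beta-\alpha+\sigma_0\alpha\beta .$$
Since $dy_L/dz=-1/\alpha$ and $dy_R/dz=1/\beta$, differentiation gives
$$\alpha\beta(\alpha+\beta)\Big(\frac{d\bar y}{dz}-\sigma_0\Big)=\Theta:=\beta^2Q_L-\alpha^2Q_R-(\alpha+\beta)\Xi .$$
Convexity of $p$ gives $\alpha\ge\beta$, $\alpha^2\le2z|p'(y_L)|$ and $\beta^2\ge2z|p'(y_R)|$. Hence $\beta^2Q_L\ge\alpha^2Q_R$, which settles the case $\Xi\le0$.

Let $\Xi>0$. As $\beta\le1$, this implies $\nu\alpha<1$. Integrate $\varrho'+\nu\ge0$ over $[y_L,y_R]$ against the weights $p-p(y_R)$ and $p(y_L)-p$. Integration by parts, with $\varrho p'=-p$, gives
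$$Q_L\ge\frac{1+\alpha}{1+\nu\beta}=1+\sigma_0\alpha-\frac{\nu\Xi}{1+\nu\beta},\qquad Q_R\le\frac{1-\beta}{1-\nu\alpha}=1-\sigma_0\beta-\frac{\nu\Xi}{1-\nu\alpha}.$$
If $p(y_R)=0$, the first integral is taken over $\{p>0\}$ only, and the second inequality is trivial. It follows that
$$\Theta\ge\nu\Xi\Big(\frac{\alpha^2}{1-\nu\alpha}-\frac{\beta^2}{1+\nu\beta}\Big)\ge0.\qquad∎$$

### B.2. Closed orbits

The folding and rescaling in the next proof follow Coppel [2].

**Proposition B.2.** *Suppose that $\sigma_0\Delta+\gamma\tau>0$. Let $v_+>0>v_-$ solve (B.1) on $(0,1)$ and tend to zero at both ends, with $\int_0^1|f/v_\pm|\,dy<\infty$. Then*
$$\Lambda:=\sum_\pm\int_0^1\frac{f\,dy}{|v_\pm|}>0 .$$

*Proof.* Subtracting the equations for $v_\pm$ gives $\int_0^1f(v_+-v_-)\,dy=0$. So $f$ has a zero $y_0\in(0,1)$. Put $Z_L=z(0)$ and $Z_R=z(1)$.

For either sign, regard the parts of $v_\pm$ to the left and right of $y_0$ as functions $v_L,v_R$ of $z$. They agree at $z=0$ and satisfy
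$$v_i\,\frac{dv_i}{dz}=v_i-h_i,\qquad h_i(z)=-\frac{g(y_i)}{f(y_i)},\qquad i=L,R.$$
The identity above, and the definition of $\Lambda$, become
$$\sum_\pm\int_0^{Z_L}|v_L|\,dz=\sum_\pm\int_0^{Z_R}|v_R|\,dz,\tag{B.2}$$
$$\Lambda=\sum_\pm\Big(\int_0^{Z_L}\frac{dz}{|v_L|}-\int_0^{Z_R}\frac{dz}{|v_R|}\Big).$$

We have $h_R-h_L=(1/\alpha+1/\beta)\bar g$. Since $g=\Delta y+\gamma z+\text{const}$, Lemma B.1 shows that $\bar g$ is strictly increasing. The function $D=v_L^2-v_R^2$ satisfies
$$\frac{dD}{dz}=\frac{2D}{v_L+v_R}+2(h_R-h_L),\qquad D(0)=0,\tag{B.3}$$
and the coefficient of $D$ is integrable. After multiplication by an integrating factor, $D$ therefore decreases while $\bar g<0$ and increases afterwards.

If $Z_L\le Z_R$, then $D(Z_L)\le0$. Thus $D<0$ on $(0,Z_L)$ for both signs, contradicting (B.2). Hence $Z_R<Z_L$ and $D(Z_R)>0$. Likewise, $\bar g\ge0$ throughout would give $D>0$ and contradict (B.2). So $\bar g$ changes sign at some $z_c\in(0,Z_R)$. On $(0,z_c)$ we have $|v_L|<|v_R|$, and this interval contributes positively to $\Lambda$.

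It remains to compare the parts beyond $z_c$. At $z_c$ we have $\bar g=0$ and $g(y_R)-g(y_L)=\Delta(y_R-y_L)>0$, so $g(y_R)>0$. The function $g(y_R(z))$ is increasing and concave, since its derivative is $(\delta-\gamma p)/\beta=\gamma+\Delta/\beta$. Consequently $h_R(z)/(z-z_c)$ is decreasing for $z>z_c$. Put
$$k=\frac{Z_L-z_c}{Z_R-z_c}>1,\qquad \hat v(z)=k\,v_R\Big(z_c+\frac{z-z_c}k\Big).$$
Then $\hat v\,d\hat v/dz=\hat v-\hat h$, where
$$\hat h(z)=k\,h_R\Big(z_c+\frac{z-z_c}k\Big)\ge h_R(z)>h_L(z).$$
Both $\hat v$ and $v_L$ vanish at $Z_L$. Integrating the analogue of (B.3) backwards from there gives $|v_L|<|\hat v|$ on $(z_c,Z_L)$. Therefore
$$\int_{z_c}^{Z_L}\frac{dz}{|v_L|}>\int_{z_c}^{Z_L}\frac{dz}{|\hat v|}=\int_{z_c}^{Z_R}\frac{dz}{|v_R|}.\qquad∎$$

### B.3. A minimum principle for loops

Let $\gamma>0$. Let $v_+>0>v_-$ be bounded solutions of (B.1) on $(0,1)$ which vanish at $1$, with $g(1)>0$. Define
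$$E_\pm=\exp\int_1^y\frac f{v_\pm},\qquad e=E_+-E_-,\qquad \mathcal E=\int_y^1e,\qquad \chi=E_+v_+-E_-v_--\gamma\mathcal E.\tag{B.4}$$

**Proposition B.3.** *Suppose that $f(y_0)=0$ with $y_0\in(0,1)$, and that $g<0$ on $(0,y_0)$. Suppose also that, as $y\to0^+$, the functions $\mathcal E$ and $\chi$ have finite limits, $E_+v_+\to0$, and $\gamma v_--g\to0$. Then $\chi(0^+)<0$.*

*Proof.* Put
$$w=\sum_\pm\frac{E_\pm}{|v_\pm|},\qquad K=f\chi+ge+\Delta\mathcal E,\qquad H=E_+v_+^2-E_-v_-^2-g\mathcal E .$$
Differentiation gives
$$e'=fw,\qquad \chi'=\gamma e-gw,\qquad K'=p'\chi,\qquad H'=-K.$$
The functions $e$, $K$ and $H$ vanish at $1$. In particular $e>0$ on $[y_0,1)$, and $K=0$ wherever $p=0$.

We claim that $K$ has no local minimum with $K\le0$ in $(0,1)\cap\{p>0\}$. At such a point $\chi=0$, so $\mathcal E>0$, and then $ge<0$. Since $g>0$ implies $e>0$, we must have $g<0<e$. Thus $\chi'>0$, and $K$ has a strict local maximum instead. This proves the claim.

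Suppose first that $K\ge0$ everywhere. By the claim, $K\not\equiv0$. So $H=\int_y^1K$ is bounded below by a positive constant near $0$. But
$$H=v_-\chi+E_+v_+(v_+-v_-)+(\gamma v_--g)\mathcal E,$$
and the last two terms tend to zero. Hence $\chi(0^+)<0$.

Suppose instead that $K<0$ somewhere. By the claim, $K$ is negative and nondecreasing near $0$. There $\chi\le0$, and so $\mathcal E>0$. The function $e$ is strictly monotone near $0$, hence of constant sign. If $e>0$, then $\chi'>0$ and $\chi(0^+)<0$. If $e<0$, then $K-f\chi=ge+\Delta\mathcal E>0$. In that case $\chi<K/f<0$ and
$$(K/f)'=|p'|\,(K-f\chi)/f^2>0,$$
so again $\chi(0^+)<0$. ∎

## Appendix C. Sequences of circuits

Assume now the hypotheses of Theorem 3.1 or Theorem 3.2. Consider circuits $\Gamma_n$ which shrink to the origin, with $(\epsilon_n,\mu_n,\gamma_n)\to(0,0,\gamma)$. We pass to subsequences freely, and often omit the index $n$. In particular we assume that
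$$\ell/a\to\lambda\in[0,\infty].$$

Except in Lemma C.2, we translate $y_1$ to $0$ and divide $y,v,g$ by $\ell$. The circuit then lies over $[0,1]$. Equation (A.3) keeps its form, now with $R=o(1)$, and both $\tilde f$ and $-N_v$ equal $p-\tau+o(1)$. By (A.8), some point of $[0,1]$ has $p=\tau+o(1)$.

### C.1. A priori bounds

**Lemma C.1.** *In these units $v_\pm$, $g$ and $\int_0^1p$ are bounded, and $v_+\le C\sqrt y$. Moreover,*
$$\oint g^2\,dt=(\Delta+o(1))\oint v^2\,dt.\tag{C.1}$$

*Proof.* We use $v_\pm'=-g/v_\pm-\tilde f$. Since $p$ is nonincreasing, (A.4) gives $-g\le C(1+p)$ on $[0,1]$. So $v_+'\le\tau+2$ whenever $v_+\ge C$, and $v_+$ is bounded.

On $(y_e,1)$ we have $g>0$, so $\int_{y_e}^1\tilde f\le v_+(y_e)$. Hence $\int_{y_e}^1p$ is bounded, and $g$ is bounded above. Integrating from $y=1$ now bounds $v_-$.

On $(0,y_e)$ we have $|v_-|'\ge\tilde f$, which bounds $\int_0^{y_e}p$, and hence $g$. Then $(v_+^2)'\le C$.

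Finally,
$$\oint g'v^2\,dt=-\oint g\dot v\,dt=\oint(g^2-gRv^2)\,dt .$$
By (A.4) and (A.8), the left side is $(\Delta+o(1))\oint v^2dt$. ∎

### C.2. Small circuits

**Lemma C.2.** *Let $\lambda=0$ and let $n$ be large. If $\Gamma_n$ is a cycle, then $\Lambda>0$. If it is a loop, then its saddle has negative trace and $\partial_\mu S>0$.*

*Proof.* Here we measure $y,v,g,\ell$ in units of $a$, so that $\ell\to0$. By Appendix A, on $\Gamma_n$,
$$f'=-\tau+o(1),\quad f''=\sigma\tau+o(1),\quad g'=\Delta+o(1),\quad g''=\gamma\tau+o(1),\quad R,R_v=o(1).$$
Lemma C.1 and (A.8) give $v=O(\ell)$ and $f=O(\ell)$. Let $\omega^2=\max_{[y_1,y_2]}|g'|$, so that $c\ell\le\omega^2\le C$. From $(v_\pm^2)'=-2g-2\tilde fv_\pm$ we obtain
$$v=O(\omega\ell),\qquad d:=v_+^2-v_-^2=O(\omega\ell^3).$$

In the variable $\xi=(y-y_1)/\ell$, the function $g/(\omega^2\ell)$ converges in $C^2$ to a nonconstant polynomial of degree at most two. This polynomial is convex; for $\gamma<0$ it is linear, because $\omega^2\to\Delta>0$. Hence
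$$\frac{v_\pm^2}{\omega^2\ell^2}\to V(\xi)=\xi(1-\xi)(A+B\xi),\qquad A,B\ge0,\quad A+B>0 .$$

Let $\langle\cdot\rangle_0$ and $\langle\cdot\rangle_2$ denote averages over $\Gamma_n$ with respect to $dt$ and $v^2dt$. The first is used only for cycles. The second converges to the average with density proportional to $V^{1/2}$. The first converges to the average with density proportional to $V^{-1/2}$ if $A>0$, and to evaluation at $\xi=0$ if $A=0$.

We have $\oint v^2dt\asymp\omega\ell^2$, and
$$\oint Rv^3dt=\int R(y,0)\,d\;dy+o(\omega^3\ell^4)=o(\omega\ell^4),\qquad \oint fv^3dt=\int f\,d\;dy=O(\omega\ell^5).$$
Multiply (A.3) by $1$, $v$ and $v^2$ and integrate. With these estimates we get
$$\langle g\rangle_0,\ \langle f\rangle_2,\ \langle g\rangle_2=o(\ell^2).\tag{C.2}$$
Also $-N_v=f-2R(y,0)v+o(v^2)$. So for a cycle of period $T$,
$$\Lambda/T=\langle f\rangle_0-\langle f\rangle_2+o(\ell^2).\tag{C.3}$$

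*Cycles with $B>0$.* Here (C.3) equals $\tau\ell\big(\langle\xi\rangle_2-\langle\xi\rangle_0+o(1)\big)$. Since $A+B\xi$ is increasing, the limit of $\langle\xi\rangle_2$ exceeds $\frac12$, and that of $\langle\xi\rangle_0$ is less than $\frac12$. Thus $\Lambda>0$.

*Cycles with $B=0$.* Now $g'=\omega^2(1+o(1))$, so $\Delta\ge0$. Put $\psi=f-c_ng$, where $c_n=f'(y_1)/g'(y_1)=O(\omega^{-2})$. Then $\psi'(y_1)=0$, and
$$\omega^2\psi''=\tau(\sigma\Delta+\gamma\tau)+o(1)$$
lies between two positive constants. So $\omega^2(\psi-\psi(y_1))/\ell^2$ converges to a strictly convex function $\Psi(\xi)$. By (C.2) and (C.3), $\omega^2\Lambda/(T\ell^2)$ converges to the integral of $\Psi$ against the difference of the arcsine and semicircle densities on $[0,1]$. This difference has zero mass, zero first moment, and sign pattern $+,-,+$. The integral is therefore positive.

*Loops.* Here $A=0$. The density $\xi(1-\xi)^{1/2}$ has mean $\frac47$, so (C.2) gives
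$$f=\tau\ell\big(\tfrac47-\xi+o(1)\big).$$
Thus the trace $-f(y_1)$ is negative.

In the time $\hat t=\omega t$, we have $\xi\le Ce^{-c|\hat t|}$ and $|\log E|=o(1)|\hat t|$. Write $\partial_\mu N=n_0(y)+o(1)v$, where $n_0=1+o(1)$. Integration by parts gives
$$\int Ev\,\partial_\mu N\,dt=\int EN_v\Big(\int_{y_1}^yn_0\Big)dt+o(\omega\ell^2)=\frac{\tau\ell^2}\omega\Big(\int\big(\xi-\tfrac47\big)\xi\,d\hat t+o(1)\Big),$$
where the last integral is taken along the limiting loop. The measure $\xi\,d\hat t$ has density proportional to $(1-\xi)^{-1/2}$, whose mean is $\frac23>\frac47$. Hence $\partial_\mu S>0$. ∎

### C.3. The limit when $\lambda>0$

We return to units of $\ell$ and assume $\lambda>0$.

By (A.1) the functions $p_n^2$ are convex, and by Lemma C.1 we have $p_n\le C/\min\{y,1\}$. So $p_n\to p$ locally uniformly on $(0,\infty)$, and the derivatives of $p_n^2$ are locally bounded. By (A.2), $|p_n'|\asymp\ell/a$ while $p_n$ stays in a compact subset of $(0,\infty)$. There are two cases:

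* If $\lambda=\infty$, then $p\equiv0$.
* If $\lambda<\infty$, then $p\not\equiv0$, and by (A.1) it is admissible with $\sigma_0=\min\{\underline\sigma,1\}$.

The functions $g$ and $v_\pm$ converge locally uniformly on $(0,1]$. Their limits satisfy (B.1), with $vv'$ read as $(v^2/2)'$. Also $p(1)\le\tau$. Mass of $p_n\,dy$ may concentrate at $y=0$; this corresponds to sliding.

**Lemma C.3.** *We have $\Delta>0$. There is $c>0$ such that $\Gamma_n$ spends a bounded time in $\{p_n\le\tau+c\}$.*

*Proof.* By (C.1), $\Delta\ge0$. If $\Delta=0$, then $\int_0^1g_n^2dy\le C\oint g_n^2dt\to0$. This forces $p\equiv\delta/\gamma$ on $(0,1)$, which is impossible in both cases above.

The convex function $(P-\tau)^2-4(\delta-\gamma P)$ is negative at $P=0$ and at $P=\tau$. Hence it is negative on some interval $[0,\tau+c]$. On each of the two branches, $q=-g/v$ therefore satisfies
$$\dot q=-(q^2-\tilde fq+g')\le-c'(1+q^2)$$
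while $p_n\le\tau+c$. So the time spent there is at most $2\pi/c'$. ∎

An arc traversed in bounded time converges to a nonconstant solution of the limit equation, and such a solution contains no equilibrium. It follows that $g(1)>0$. It also follows that the limits $v_\pm$ do not vanish in the interior of such an arc, since along a monotone arc a zero of $v$ is also a zero of $\dot v$.

At the saddle of a loop, $g'<0$ gives $p_n\ge\delta/\gamma-o(1)$, and $\delta/\gamma>\tau$. So the trace is negative.

**Lemma C.4.** *If $\lambda>0$ and the $\Gamma_n$ are cycles, then $\Lambda>0$ for large $n$.*

*Proof.* Suppose that $\Lambda_n=\oint(p_n-\tau+o(1))\,dt\le0$. By Lemma C.3, the periods and the integrals $\oint p_n\,dt$ are bounded. In particular the limits $v_\pm$ do not vanish on $(0,1)$.

Since $v_+\le C\sqrt y$, we get $\int_0^\eta p_n\,dy\le C\sqrt\eta$. Then $v_\pm^2(\eta)\le C\sqrt\eta$, so the limits $v_\pm$ vanish at $0$. Hence $\int_0^1f(v_+-v_-)\,dy=0$. This excludes $p\equiv0$, and shows that $f>0$ near $0$.

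By Fatou's lemma, $\int_0^1|f/v_\pm|\,dy<\infty$ and $\sum_\pm\int_0^1f/|v_\pm|\,dy\le0$. This contradicts Proposition B.2. ∎

Lemmas C.2 and C.4 show, by contradiction, that the following holds for all small $r,\mu,\epsilon$:

> **(P)** Every cycle in $U$ is hyperbolic and attracting, and every loop attracts from inside.

All circuits surround the same antisaddle. By the Poincaré–Bendixson theorem, (P) implies that **there is at most one circuit, and there is none if the antisaddle is attracting.**

For $\gamma>0$ we need one more estimate. The function $\zeta=\gamma v-g$ satisfies
$$\dot\zeta=\gamma\zeta-\big(\gamma^2+\Delta+o(1+p)\big)v .$$
At $y=0$ it is positive for a cycle and zero for a loop. Integrating backwards in time along the lower branch gives
$$\zeta\ge-Cy-o(1)\int_0^yp_n,\qquad\text{and for loops}\qquad|\zeta|\le Cy+o(1)\int_0^yp_n.\tag{C.4}$$

**Lemma C.5.** *If $\lambda=\infty$, then $(\mu-\mu_{ah})/\ell\to\hat\mu>0$ and $\gamma\le\gamma_*$. For loops, $\gamma=\gamma_*$.*

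*Proof.* Since $p\equiv0$, the limit of $g$ is $\delta y-\hat\mu$ for some $\hat\mu$. The zero of $f_n$ tends to $0$, and $p_n$ is bounded to its right. So (A.6) identifies $\hat\mu$ with the stated limit.

By Lemmas C.1 and C.3, the limit orbit solves $\ddot y-\tau\dot y+\delta y=\hat\mu$, starts at $y=v=0$, and enters $y>0$ in finite time. Hence $\hat\mu>0$ and $v_-(0^+)=-\hat\mu/\gamma_*$. For $\gamma>0$, (C.4) gives $\hat\mu(1-\gamma/\gamma_*)\ge0$, with equality for loops. ∎

### C.4. Melnikov integrals when $\lambda>0$

**Lemma C.6.** *Let the $\Gamma_n$ be loops, and let $n$ be large. If $0<\lambda<\infty$, then $\partial_\mu S>0$. If $\lambda=\infty$, then, in the original units,*
$$|\partial_\mu S|\le C,\qquad \partial_\gamma S+\vartheta\,\partial_\mu S\ge c\ell$$
*for some $\vartheta\in[0,2W(y_2)]$.*

*Proof.* *Step 1: the limit loop.* Let $\lambda<\infty$. Since $p_n(0)\ge\delta/\gamma-o(1)$, (A.2) gives $p(0^+)>\tau$. By (P), the antisaddle is not attracting, so it lies to the right of the zero of $f_n$. As $g(1)>0$, the limit $f$ has a zero $y_0\in(0,1)$, and $g\le0$ on $(0,y_0)$. Strict convexity gives $g<0$ there.

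At a zero of $v_\pm$ in $(0,y_0)$ we would have $(v_\pm^2)'=-2g>0$, which is impossible. With Lemma C.3, this shows that $v_\pm\ne0$ on $(0,1)$. If $\lambda=\infty$, Lemma C.5 gives $g<0$ near $0$, and again $v_\pm\neq0$ on $(0,1)$.

In both cases, the weights $E$ in (A.9) converge locally uniformly on $(0,1]$ to those in (B.4). On the upper branch they are uniformly bounded, by Lemma C.3.

*Step 2: the approach to the saddle.* Fix a small $\eta>0$. Call the part of the lower branch with $y<\eta$ the *final arc*, and let $I_n$ be the integral of $E|v|\,dt$ over it. Put $k(\eta)=|g(\eta)|/\eta$, computed in the limit. This quantity does not decrease as $\eta\to0$.

For $y\le\eta$,
$$|g_n(y)|=(\gamma+o(1))\int_0^yp_n-(\delta+o(1))y,$$
so monotonicity of $p_n$ gives $|g_n(y)|\ge(k-o(1))y$. By (C.4), on the final arc,
$$\gamma|v|=|g|\big(1+O(1/k)+o(1)\big).\tag{C.5}$$
Also $\frac d{dt}(Ev)=-Eg+o(1)E|v|$, and $Ev\to0$ at the saddle. Integrating, we obtain
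$$\gamma I_n=E_-|v_-|(\eta)\,\big(1+O(1/k)\big)+o(1).\tag{C.6}$$
In particular $\int E|v|\,dt$, taken over the whole loop, is bounded. So $\partial_\mu S$ is bounded. In the limit, $\mathcal E$ has a finite value at $0^+$, and so does $\chi$, because $E_\pm|v_\pm|$ are monotone near $0$.

The error term $E_-|v_-|/k$ tends to zero as $\eta\to0$. To see this, note that $(\log E_-|v_-|)'=|g|/v_-^2>0$ near $0$, which settles the case $k\to\infty$. If $k$ stays bounded, then (C.5) shows that this derivative is at least $c/y$. In that case $E_-|v_-|\to0$.

*Step 3: $\lambda<\infty$.* By (A.4) and (C.6),
$$\gamma\int Ev\,\partial_\mu N\,dt=-\chi(\eta)+E_+v_+(\eta)+O(\eta)+O\big(E_-|v_-|(\eta)/k\big)+o(1).$$
Let $n\to\infty$ and then $\eta\to0$. The left side converges to $-\chi(0^+)$. The hypotheses of Proposition B.3 hold by Steps 1 and 2, Lemma C.1 and (C.4). So this limit is positive.

*Step 4: $\lambda=\infty$.* Choose $\vartheta$ so that $\partial_\gamma N+\vartheta\partial_\mu N$ vanishes at the point $(y_2,0)$ of the loop. By (A.4), $\vartheta=W(y_2)(1+o(1))$. As a function of the unscaled variables $(y,W,v)$, this combination has gradient $(0,-1,0)+o(1)$. By Lemma C.1, on the loop,
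$$\frac{\partial_\gamma N+\vartheta\partial_\mu N}\ell=-\int_y^1p_n+o(1)=-\frac{g_n(y)+\hat\mu-\delta y}\gamma+o(1).$$
This is bounded, and it tends to zero for $y\ge\eta$. So, up to $O(\eta)+o(1)$, only the final arc contributes to (A.9).

On the final arc $E|v|\le C$. Also $\int|g_n|\,dt\le C\eta$ by (C.5), since $k\to\infty$ as $\eta\to0$. The rescaled Melnikov integral is therefore $\hat\mu I_n/\gamma+O(\eta)+o(1)$. By (C.6), it converges to $\hat\mu\gamma^{-2}E_-|v_-|(0^+)>0$. ∎

## Appendix D. Proofs of the main results

### D.1. Uniform estimates and the PWS limit

Arguing by contradiction with the sequences of Appendix C, we find constants $C,c,L_0>0$ such that the following hold for every circuit in $U$ when $r,\mu_0,\epsilon_0$ are small.

* **(a)** The circuit lies within $C(|\mu|+b)$ of the origin, and $|\mu-\mu_{ah}|\le C(\ell+a)$.
* **(b)** If $\ell\ge L_0a$, then $\gamma<\gamma_*+\kappa$. If in addition the circuit is a loop, then $|\gamma-\gamma_*|<\kappa$ and the two inequalities of Lemma C.6 hold.
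* **(c)** A loop with $\ell\le L_0a$ has $\partial_\mu S>0$.

For (a), Lemma C.1 and (A.2) give $|y|+W+|v|\le C(\ell+b)$ and $|g(y_0)|\le C(\ell+a)$. Lemma C.5 gives $\ell\le C(a+|\mu-\mu_{ah}|)$. Now use (A.6) and $\mu_{ah}=O(b)$. Statement (b) follows from Lemmas C.5 and C.6, and it fixes $L_0$. Statement (c) then follows from Lemmas C.2 and C.6.

By (a), we may choose $\mu_0$ and $\epsilon_0$ so that all circuits stay away from $\partial U$.

As $\epsilon\to0$, solutions of (2.1) converge to Filippov solutions, uniformly on bounded time intervals and locally uniformly in the initial data and parameters. Indeed, they are equicontinuous. Any weak-$*$ limit of $\phi(y/\epsilon)$ takes values in $[0,1]$, and equals $1$ where $y>0$ and $0$ where $y<0$. So every limit is a Filippov solution. These are unique in forward time, because $X^-$ points towards $y=0$ [3, §10].

Now fix $\mu\in(0,\mu_0]$, and let $\gamma<0$ or $\gamma\le\gamma_*-\kappa$. Take a short section transversal to the PWS cycle in $y>0$. The PWS return map of this section is constant. For small $\epsilon$, the return map of (2.1) therefore sends the section into itself and has a fixed point. The resulting cycle converges to the PWS cycle. By uniqueness, this proves Theorem 3.1(3) and Theorem 3.2(5).

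### D.2. Proof of Theorem 3.1

Only (2) remains. By (P), there is at most one cycle, and there is none for $\mu\le\mu_{ah}$. The set of $\mu$ with a cycle is open by hyperbolicity. It contains an interval to the right of $\mu_{ah}$, by the Hopf theorem. There are no saddles, so by Section A.3 its only boundary point in $[-\mu_0,\mu_0]$ is $\mu_{ah}$. Hence it equals $(\mu_{ah},\mu_0]$. ∎

### D.3. Proof of Theorem 3.2

It remains to prove (3) and (4). Let $\mathcal C\subset\Omega$ be the open set of parameters with a cycle. Let $\mathcal H$ consist of the parameters with a loop, together with the Bogdanov–Takens point.

By (S2), every loop is a limit of cycles, since $\nabla S\ne0$ by (b) and (c). Section A.3 then shows that $\mathcal H$ is compact, and that $\partial\mathcal C$ lies in the union of $\mathcal H$ and the Hopf curve. By (P), $\mathcal C$ does not meet this union, and the Hopf curve meets $\mathcal H$ only at the Bogdanov–Takens point.

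*Vertical slices.* Fix $\gamma$ with $|\gamma-\gamma_*|\ge\kappa$. Every loop then has $\partial_\mu S>0$. By (S2), a loop is the right endpoint of a component of the slice of $\mathcal C$, and is never a left endpoint. By (S3), the Bogdanov–Takens point is not a left endpoint either. So every component starts at a Hopf point.

For $\gamma\ge\gamma_{bt}$ there are thus no cycles or loops. For $\gamma<\gamma_{bt}$ the slice is one interval starting at $\mu_{ah}$, and a loop can occur only at its right end.

If $\gamma\le\gamma_*-\kappa$, the interval contains $\mu_0$ by Section D.1, so there is no loop. If $\gamma_*+\kappa\le\gamma<\gamma_{bt}$, then (a) and (b) bound its length by $Ca$. It therefore ends at a loop, which defines $\mu_{hom}(\gamma)$.

*The whole homoclinic set.* At every loop, (b) and (c) show that $\nabla S$ has positive scalar product with $(0,1)$ or with $(1,\vartheta)$, where $\vartheta\ge0$. On the edge $\mu=\mu_0$, (a) gives $\ell\ge c\mu_0$, so $W(y_2)\to0$ as $\epsilon\to0$. Hence $\partial_\gamma S>0$ at every loop on that edge.

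It follows, with (S3), that $\mathcal H$ is a compact $C^1$ one-manifold. Its boundary consists of the Bogdanov–Takens point and of points on the edge $\mu=\mu_0$.

It has no closed component, since on such a component $\nabla S$ would somewhere point in the direction $(-1,-1)$. It has no arc with both ends on $\mu=\mu_0$, since $\partial_\gamma S$ would have opposite signs at the two ends. So $\mathcal H$ is a single arc, which proves (3).

Together with the Hopf curve, $\mathcal H$ forms a simple arc from the edge $\gamma=\gamma_1$ to the edge $\mu=\mu_0$. The set $\mathcal C$ is open and closed in the complement of this arc. It contains $(\gamma_1,\mu_0)$ and misses the edge $\mu=-\mu_0$. This proves (4). ∎

### D.4. Proof of Theorem 3.3

Choose $s_n\to s_+$ with $\sigma(s_n)\to\underline\sigma$. At the Hopf point, $y_0/\epsilon$ depends continuously on $\epsilon$ and tends to $s_+$ as $\epsilon\to0$. So there are $\epsilon_n\to0$ with $y_0/\epsilon_n=s_n$. Since $\underline\sigma\Delta+\gamma\tau<0$, formula (A.7) shows that the first Lyapunov coefficient is positive for large $n$. If $\sigma$ has a limit, it is positive for all small $\epsilon$.

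Let $\gamma<0$. For $\mu_n$ slightly below $\mu_{ah}$ there is a small repelling cycle around the only equilibrium.

At $\mu=0$, every Filippov orbit near the origin either tends to it or reaches the sliding segment in bounded time, and then follows $\dot x=\gamma x+O(x^2)$. So there are a small closed disc $U'\subset U$ about the origin and a time $T$ such that orbits from $U'$ stay in a compact subset of $U$ and lie in the interior of $U'$ at time $T$. By Section D.1, the same holds for (2.1) at $(\epsilon_n,\mu_n)$ when $n$ is large.

An orbit starting just outside the repelling cycle therefore stays in a compact subset of $U$. By the Poincaré–Bendixson theorem, it tends to a second closed orbit. ∎
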